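\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ww}{\mathsf{Wass}}
\newcommand{\Coul}{\mathsf{Coul}}
\newcommand{\WP}{\texttt{Wass}}
\newcommand{\EU}{\texttt{Coul}}
\newcommand{\HU}{\texttt{HU}}

\title{An exact criterion for finite Wasserstein distance to Lebesgue,\\
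and optimal transport bounds from the spectral measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huesmann and Lebl\'e proved that a stationary point process with finite Coulomb
energy is at finite $2$-Wasserstein distance from the Lebesgue measure, and that
the converse fails. We give a necessary and sufficient condition, for all
$d\ge2$ and $1<p<\infty$: the $p$-Wasserstein distance is comparable to the $L^p$
norm of a truncated square function of the discrepancies in balls. In the plane
and for $p=2$, the condition is that a truncated number variance be summable over
dyadic radii. We also extend the Coulomb--Wasserstein inequality to an optimal
bound on the whole tail of the displacement in terms of the spectral measure
$\rho$. In particular, for $p\ge2$ the $p$-Wasserstein distance is finite as soon
as $|\omega|^{-p}$ is $\rho$-integrable near the origin. Finally, in the plane, we
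find the sharp moment of the displacement which forces finite Coulomb energy.

The upper bounds come from one explicit coupling, obtained by smoothing the
process at a random, slowly varying scale.
\end{abstract}

\section{Introduction}
\subsection{Setting and main results}
Let $d\ge2$ and let $\X$ be a stationary random measure on $\R^d$ with intensity
$1$, for instance a point process. We write $B(x,r)$ for a closed ball, and
$B_r=B(0,r)$. We consider the following properties.

\begin{description}
\item[($\WP_p$)] A \emph{stationary coupling} is a random measure $\Pi$ on
$\R^d\times\R^d$, with marginals $\Leb$ and $\X$, whose law is invariant under
diagonal shifts. Its \emph{typical displacement} $T$ is defined by
$\E\,\varphi(T)=\E\int_{[0,1]^d\times\R^d}\varphi(y-x)\,d\Pi(x,y)$. We set
$\Ww_p(\X,\Leb):=\inf_\Pi\|T\|_p$, and $\WP_p$ means that this is finite. This is
the distance used in \cite{HL}, see \cite[Sec.~2]{EHJM}. A point process satisfies
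$\WP_p$ exactly when it is a lattice perturbed by stationary displacements in
$L^p$ \cite[Prop.~2.11]{EHJM}.
\item[($\EU$)] The regularized Coulomb energy $\Coul_1(\X)$ of \cite{HL} is finite.
Up to normalization, this is the least mean square of a stationary vector field
whose divergence is $\X-\Leb$ with the charges spread at scale $1$.
\item[($\HU$)] The rescaled variance $\sigma(r):=\Var[\X(B_r)]/|B_r|$ tends to $0$.
If moreover $\sum_{n\ge0}\sigma(2^n)<\infty$, one says that $\HU_\star$ holds.
\end{description}

Huesmann and Lebl\'e \cite[Thm.~1]{HL} proved
$\Ww_2^2(\X,\Leb)\le C(\Coul_1(\X)+1)$ for point processes. With
\cite[Thm.~4]{HL} and \cite[Thm.~1]{DFHL}, one has in the plane
\[
\HU_\star\iff\EU\implies\WP_2\implies\HU ,
\]
and neither of the last two arrows can be reversed \cite[Thm.~2]{HL}. This leaves
open which fluctuation property is \emph{equivalent} to $\WP_2$, and what happens
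for other exponents. We answer both questions.

\subsubsection*{A necessary and sufficient condition}
For $n\ge0$, define the relative discrepancies and their \emph{truncated square
function} by
\[
D_n(x):=\frac{\X(B(x,2^n))}{|B_{2^n}|}-1,\qquad
S:=\Big(\sum_{n\ge0}4^n\min(1,D_n^2)\Big)^{1/2}.
\]
Norms of such fields are taken on the probability space, at $x=0$.

\begin{theorem}[$\WP_p\iff S\in L^p$]\label{thm:main}
Let $d\ge2$ and $1<p<\infty$. There is $C=C(d,p)$ such that every stationary
random measure of intensity $1$ satisfies
\begin{equation}\label{eq:main}
C^{-1}\big(1+\|S\|_p\big)\le1+\Ww_p(\X,\Leb)\le C\big(1+\|S\|_p\big).
\end{equation}
The upper bound is achieved by a coupling which is a function of $\X$ and does not
depend on $p$.
\end{theorem}

There is no moment, density or mixing assumption. For $d=p=2$ the theorem reads
\[
\WP_2\iff\sum_{n\ge0}\sigma^{\mathrm{tr}}(2^n)<\infty,\qquad
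\sigma^{\mathrm{tr}}(r):=\frac1{|B_r|}\,
\E\Big[\min\Big(\big|\X(B_r)-|B_r|\big|,\,|B_r|\Big)^2\Big].
\]
Thus $\WP_2$ is the condition $\HU_\star$ with each discrepancy capped at the
volume of the ball. The equivalence \eqref{eq:main} is false for $p=1$ and for
$p=\infty$ (Remark~\ref{rem:end}).

\subsubsection*{From the spectral measure to the tail of the displacement}
Assume now that $\E[\X(B_1)^2]<\infty$, and let $\rho$ be the spectral measure of
$\X$ (Section~\ref{sec:tools}). The Coulomb energy carried by wavelengths larger
than $r$ is
\[
I(r):=\int_{|\omega|\le1/r}\frac{d\rho(\omega)}{|\omega|^2},
\]
which is infinite if $\rho$ has an atom at $0$.

\begin{theorem}[Coulomb--Wasserstein inequality at all scales]\label{thm:tail}
There is $C=C(d)$ such that, if $I(1)<\infty$, some stationary coupling satisfies
\begin{equation}\label{eq:tail}
\E\big[(|T|-Cr)_+^2\big]\le C\,I(r)\qquad\text{simultaneously for all }r\ge1 .
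\end{equation}
\end{theorem}

Taking the divergence of an electric field in Fourier variables gives
$I(r_0)\le C\,\Coul_1(\X)$ for a large constant $r_0$. So the single value $r=r_0$
recovers \cite[Thm.~1]{HL}. The larger values of $r$ give the following.

\begin{corollary}\label{cor}
With the coupling of Theorem~\ref{thm:tail}:
\begin{enumerate}
\item For every $p\ge2$,
$\displaystyle\Ww_p^p(\X,\Leb)\le\E|T|^p\le
C(d,p)\Big(1+\int_{|\omega|\le1}\frac{d\rho(\omega)}{|\omega|^p}\Big)$.
\item If $\rho(B_\varepsilon)=O(\varepsilon^\beta)$ as $\varepsilon\to0$, with
$\beta>2$, then $\P(|T|>r)=O(r^{-\beta})$.
\item If $\rho(B_\varepsilon)=0$ for some $\varepsilon\in(0,1]$, then
$|T|\le C/\varepsilon$ almost surely.
\item If $\sigma(r)=O(r^{-\alpha})$ with $d+\alpha>2$, then
$\P(|T|>r)=O(r^{-d-\alpha})$. If $\alpha=1$, then moreover $\E|T|^{d+1}<\infty$.
\end{enumerate}
\end{corollary}

\subsubsection*{From finite Wasserstein distance back to finite Coulomb energy}
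In the plane, Theorem~\ref{thm:main} identifies exactly what $\WP_2$ lacks in order
to imply $\EU$.

\begin{theorem}[$\WP_2$ plus control of overcrowding $\iff\EU$]\label{thm:conv}
Let $\X$ be a stationary point process in $\R^2$ with intensity $1$.
\begin{enumerate}
\item $\EU$ holds if and only if $\WP_2$ holds and
$\sum_{n\ge0}4^n\,\E[D_n^2\mathbf 1_{D_n>1}]<\infty$.
\item Let $\bar N\in[1,\infty]$ be such that $\sup_x\X(B(x,1))\le\bar N$ almost
surely. For every stationary coupling,
\begin{equation}\label{eq:conv}
\Coul_1(\X)\le C\Big(1+\E\big[|T|^2\log\big(2+\min(|T|,\bar N)\big)\big]\Big).
\end{equation}
\end{enumerate}
\end{theorem}

For finite $\bar N$, this replaces the factor $\bar N$ in \cite[Thm.~3]{HL} by
$\log(2+\bar N)$. For $\bar N=\infty$, it replaces the moment of order
$2+\varepsilon$ in \cite[Cor.~3.8]{DFHL} by the moment $|T|^2\log|T|$.

\begin{theorem}[Sharpness]\label{thm:sharp}
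Below, $\Phi:[0,\infty)\to[0,\infty)$ is any non-decreasing function.
\begin{enumerate}
\item There is a family of simple point processes for which every stationary
coupling satisfies $\E[(|T|-r/16)_+^2]\ge c\,I(r)$ for all $r\ge2$. It contains:
\begin{enumerate}
\item for each $\beta>2$, a process with $\rho(B_\varepsilon)=O(\varepsilon^\beta)$
such that $\P(|T|>r)\ge c\,r^{-\beta}$ for all $r\ge1$ and all couplings;
\item for each $p\ge2$ and each $\Phi$ with
$\limsup_{t\to\infty}\Phi(t)/t^p=\infty$, a process with
$\int_{|\omega|\le1}|\omega|^{-p}d\rho<\infty$ such that $\E\,\Phi(|T|)=\infty$ for
all couplings.
\end{enumerate}
\item Let $d=2$. If $\liminf_{t\to\infty}\Phi(t)/(t^2\log t)=0$, some point process
has a coupling with $\E\,\Phi(|T|)<\infty$ but fails $\EU$. For every $\Phi$, some
point process satisfies $\WP_2$ and $\E\,\Phi(\X(B_1))<\infty$ but fails $\EU$.
\end{enumerate}
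\end{theorem}

\subsubsection*{Applications and open questions}
\begin{itemize}
\item Every planar point process of class I, i.e.\ with $\sigma(r)=O(1/r)$, is an
$L^3$-perturbed lattice. In $d\ge3$, every point process with bounded $\sigma$ is an
$L^p$-perturbed lattice for all $p<d$. Both exponents are optimal
(Section~\ref{sec:slabs}).
\item It is asked in \cite{HL} whether the uniform density bound in the implication
$\WP_2\implies\EU$ can be relaxed. By Theorem~\ref{thm:sharp}, no moment condition
on $\X(B_1)$, however strong, is enough. The exact substitute is the first item of
Theorem~\ref{thm:conv}.
\item We do not know whether the $\Ww_2$-\emph{optimal} coupling has the bounds
of Corollary~\ref{cor}(1). Our examples are mixtures, and we have not tried to make
them ergodic.
\end{itemize}

\subsection{Stationary fields}\label{sec:tools}
A stationary field is a measurable random function $F(x)$ which is jointly
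stationary with the other objects under consideration. We also write $F$ for
$F(0)$. For a function or measure $\tau$, we let $\tau_s$ be its mass-preserving
dilate by $s$. We set $\chi:=\mathbf 1_{B_1}/|B_1|$ and $\gamma:=\nabla\chi$. The
latter is a vector measure on the unit sphere, with zero mean and total variation
$d$, and $\nabla\chi_s=s^{-1}\gamma_s$. Recall that
$|\hat\chi(\omega)|\le C\min(1,|\omega|^{-(d+1)/2})$. We use four standard facts.

\paragraph{(F1) Mass transport principle.} The two marginals of a random measure on
$\R^d\times\R^d$ which is stationary under diagonal shifts have the same intensity.

\paragraph{(F2) Wiener's maximal inequality.} The field $MF:=\sup_{s>0}\chi_s*|F|$
satisfies $\|MF\|_p\le C\|F\|_p$ for $1<p<\infty$.

\paragraph{(F3) Lacunary Littlewood--Paley inequality.} Let $\tau$ be a signed
measure with zero mean. Assume that $|\tau|\le\mu$ for a finite, compactly
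supported measure $\mu$, and that $\hat\tau$ and $\hat\mu$ are
$O(|\omega|^{-\varepsilon})$ for some $\varepsilon>0$. Then for $1<p<\infty$,
\[
\Big\|\Big(\sum_{n\ge0}|\tau_{2^n}*F|^2\Big)^{1/2}\Big\|_p\le C\|F\|_p,\qquad
\Big\|\sum_{n\ge0}\tau_{2^n}*F_n\Big\|_p\le
C\Big\|\Big(\sum_{n\ge0}|F_n|^2\Big)^{1/2}\Big\|_p .
\]
On $L^p(\R^d)$ the first inequality is \cite[Thms.~A and B]{DRdF}. To pass to
stationary fields, keep finitely many $n$, apply it to $F\mathbf 1_{B_L}$, take
expectations, divide by $|B_L|$ and let $L\to\infty$. The second inequality is the
dual of the first. The hypotheses hold for the components of $\gamma$, because
$d\ge2$, and for odd, compactly supported Lipschitz functions.

\paragraph{(F4) Spectral measures.} A second-order stationary random distribution
$e$ has a spectral measure $\rho_e$, with
$\E|\varphi*e|^2=\int|\hat\varphi|^2d\rho_e$ for Schwartz functions $\varphi$. Here
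$\hat\varphi(\omega)=\int e^{-2\pi i\omega\cdot x}\varphi(x)\,dx$. Every Fourier
multiplier in $L^2(\rho_e)$ can be applied to $e$ and yields a stationary field in
$L^2$. We set $\rho:=\rho_{\X-1}$. This measure is translation bounded, and
$\Var[\X(B_r)]=|B_r|^2\int|\hat\chi(r\omega)|^2d\rho$.

\subsection{Connection with the literature}
\subsubsection*{Sufficient conditions for $\WP_p$}
Besides \cite{HL}, sufficient conditions for $\WP_2$ were found by Lachi\`eze-Rey
and Yogeshwaran \cite{LRY} and by Butez, Dallaporta and Garc\'ia-Zelada
\cite{BDGZ}; see the survey \cite{LR}. The relevance of $I(1)<\infty$ for
stationary electric fields is due to Sodin, Wennman and Yakir \cite{SWY}.

For $p>2$, the results of \cite{BDGZ} use higher moments of the discrepancy. From
the variance alone, the method of \cite{HPPS} gives
$\P(|T|>r)\le Cr^{-d/2}\sqrt{\sigma(r)}$, see \cite[Remark~1]{LRY}.
Corollary~\ref{cor}(4) doubles this tail exponent. For example, planar processes of
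class I were known to have two moments, and processes with bounded $\sigma$ in
$d\ge3$ were known to have the moments of order $2$ and of order $p<d/2$.

Lotz and Klatt \cite{LK} ask whether $\rho(B_\varepsilon)=O(\varepsilon^\beta)$
implies the existence of a cheap transport of the corresponding order. They prove
$\WP_p$ for all finite $p$ in the stealthy case, where $\rho$ vanishes near $0$;
such processes have bounded holes by \cite{GL}. Corollary~\ref{cor} settles the
Wasserstein form of this question for every $\beta>2$. The conjecture of \cite{LK}
concerns a finer transport cost, which we do not address.

\subsubsection*{Origin of the methods}
Comparisons of Wasserstein distances with negative Sobolev or Besov norms appear in
\cite{Loeper,Peyre,Ledoux,NWB}. They are two-sided only under bounds on the
densities, and the truncation in $S$ removes this restriction. We use the flow of
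Dacorogna and Moser \cite{DM}. A Lipschitz random length scale was used by Sodin and
Tsirelson \cite{ST06} to match Gaussian zeros to a lattice; see \cite{ST10} for the
link between $\WP_\infty$ and vector fields. Taylor expansions of a transport are
used in \cite{DFHL,LK} to bound variances. Lemma~\ref{lem:hed} is a form of
Hedberg's trick \cite{Hed}.

\subsection{Notation, plan of the paper}
Constants $C,c>0$ depend only on $d$, and on $p$ when it is present. We write
$A\lesssim B$ for $A\le CB$. We fix a smooth radial probability density $\eta$
supported in $B_1$, and identify absolutely continuous measures with their
densities.

Section~\ref{sec:upper} constructs the coupling and proves the upper bound in
Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves the lower bound.
Theorems~\ref{thm:tail}, \ref{thm:conv} and \ref{thm:sharp} are proved in
Sections~\ref{sec:tail}, \ref{sec:conv} and \ref{sec:ex}.

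\section{From the square function to finite Wasserstein distance}\label{sec:upper}
We smooth $\X$ around each point $x$ at a scale $R(x)$, above which all
discrepancies are small. This produces a density between $1/4$ and $9/4$, which we
then transport to $\Leb$ along a vector field.

\subsection{A path of smoothing kernels}
Fix non-decreasing $C^1$ functions $a,b$ on $[1,\infty)$ such that $a(2t)=2a(t)$,
$b(2t)=2b(t)$, $a'+b'\le3$, and:
\begin{itemize}
\item on $[1,\frac32]$, $b=1$ while $a$ goes from $1$ to $2$;
\item on $[\frac32,2]$, $a=2$ while $b$ goes from $1$ to $2$.
\end{itemize}
Thus at every time one of $a,b$ is constant and equal to a power of two. Let $Z,Z'$
be independent and uniform in $B_1$, with expectation $\E_Z$, and set
$Y_t:=a(t)Z+b(t)Z'$. Then $|Y_t|\le4t$ and $|\dot Y_t|\le3$. Put $f:=\eta*\X$ and
\[
f_t(x):=\E_Z\,f(x-Y_t)=\chi_{a(t)}*\chi_{b(t)}*f(x),\qquad
J_t(x):=\E_Z\big[\dot Y_t\,f(x-Y_t)\big].
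\]
These fields are smooth in $x$, and
\begin{equation}\label{eq:cont}
\partial_tf_t=-\dv J_t,\qquad|J_t|\le3f_t .
\end{equation}
Let $\kappa:=\int_1^2(z\chi(z))_s\,ds$. This vector-valued function is odd,
Lipschitz and supported in $B_2$. On the first half of $[2^k,2^{k+1}]$ we have
$b=2^k$, so the substitution $s=a(t)$ shows that the integral of $J_t$ over this half
is $2^k\kappa_{2^k}*\chi_{2^k}*f$. Likewise the second half contributes
$2^k\kappa_{2^k}*\chi_{2^{k+1}}*f$. Since $\kappa$ has zero mean,
\begin{equation}\label{eq:block}
\int_{2^k}^{2^{k+1}}J_t\,dt=2^k\,\kappa_{2^k}*\eta*(D_k+D_{k+1}).
\end{equation}

\subsection{The stopping radius}
Set $K:=2^{d+1}$, $\delta:=(2\cdot16^dK)^{-1}$ and
$A_k:=\chi_{2^{k+3}}*\min(1,|D_k|)$.

\begin{lemma}\label{lem:good}
Assume that $A_k(x)\le\delta$ for all $k\ge n$. Then for all $k\ge n$:
\begin{enumerate}
\item $D_k\le K$ on $B(x,2^{k+2})$;
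\item for $t\in[2^k,2^{k+1}]$, we have
$|f_t(x)-1|\le16^dK\max(A_k(x),A_{k+1}(x))\le\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $D_k(y)>K$ for some $y\in B(x,2^{k+2})$. For $y'\in B(y,2^k)$ we have
$B(y',2^{k+1})\supset B(y,2^k)$, hence $D_{k+1}(y')>2^{-d}(K+1)-1>1$. Since
$B(y,2^k)\subset B(x,2^{k+4})$, this gives $A_{k+1}(x)\ge16^{-d}>\delta$, a
contradiction.

For $t\in[2^k,2^{k+1}]$ we can write $f_t-1=\chi_s*\eta*D_l$ with $l\in\{k,k+1\}$ and
$s\in[2^k,2^{k+1}]$. The kernel $\chi_s*\eta$ is at most $|B_{2^k}|^{-1}$ and is
supported in $B_{2^{k+2}}$. On $B(x,2^{k+2})$ we have $-1\le D_l\le K$, hence
$|D_l|\le K\min(1,|D_l|)$. Therefore $|f_t(x)-1|\le16^dKA_l(x)$.
\end{proof}

Define the stationary field
\[
R(x):=\max\Big(1,\ \sup\big\{2^{k+1}-\tfrac16|x-y|\ :\ k\ge0,\ y\in\R^d,\
A_k(y)>\delta\big\}\Big).
\]
A pair $(k,y)$ matters only if $|x-y|\le12\cdot2^k$, and then
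$B(y,2^{k+3})\subset B(x,20\cdot2^k)$. So, with $c_0:=(2/5)^d\delta$,
\begin{equation}\label{eq:R}
R\le\max\Big(1,\ \sup\big\{2^{k+1}\ :\
\chi_{20\cdot2^k}*\min(1,|D_k|)\ge c_0\big\}\Big).
\end{equation}
Suppose that $R(0)<\infty$ almost surely. Then $R$ is finite everywhere and
$\frac16$-Lipschitz. Let $n(x):=\lfloor\log_2R(x)\rfloor$. If $k\ge n(x)$ then
$2^{k+1}>R(x)$, so $A_k(x)\le\delta$. Hence Lemma~\ref{lem:good} applies at $x$ with
$n=n(x)$, and by \eqref{eq:cont},
\begin{equation}\label{eq:good}
\tfrac12\le f_t(x)\le\tfrac32\quad\text{and}\quad|J_t(x)|\le\tfrac92
\qquad\text{for all }t\ge R(x).
\end{equation}
We define, for almost every $x$,
\[
m(x):=f_{R(x)}(x)-J_{R(x)}(x)\cdot\nabla R(x).
\]
The second term is at most half of the first in absolute value, so
$\frac14\le m\le\frac94$.

\subsection{Constructing the coupling}
\begin{proposition}\label{prop:coupling}
Assume that $R<\infty$, and let $v$ be a stationary vector field with $\E|v|<\infty$
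and $\dv v=m-1$. There is a stationary coupling, which is a function of $(\X,v)$,
such that for every convex non-decreasing $\Phi\ge0$,
\[
\E\,\Phi(|T|)\le3\,\E\,\Phi\big(12(|v|+R)\big).
\]
\end{proposition}
\begin{proof}
\emph{Step 1. Coupling $m$ to $f$.} Fix $Z,Z'$ and let $F(x):=x-Y_{R(x)}$. The map
$x\mapsto Y_{R(x)}$ is $\frac12$-Lipschitz, so $F$ is a bi-Lipschitz bijection of
$\R^d$. Its Jacobian is $1-\dot Y_{R(x)}\cdot\nabla R(x)>0$. By the change of
variables formula, $F$ pushes the measure
\[
f\big(x-Y_{R(x)}\big)\big(1-\dot Y_{R(x)}\cdot\nabla R(x)\big)\,dx
\]
forward to $f$. The average of this measure over $Z,Z'$ is $m$. We thus obtain a
stationary coupling of $m$ to $f$ which moves the mass at $x$ by at most $4R(x)$.
By (F1), $\E m=\E f=1$.

\emph{Step 2. Coupling $\Leb$ to $\eta*m$.} For $s\in[0,1]$ set
\[
m_s:=1+s(\eta*m-1)\in[\tfrac14,\tfrac94],\qquad\mathsf u_s:=-\frac{\eta*v}{m_s}.
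\]
These fields are smooth and $\partial_sm_s+\dv(m_s\mathsf u_s)=0$. Let $\Xi_s(x)$ be
the maximal solution of $\partial_s\Xi_s=\mathsf u_s(\Xi_s)$ with $\Xi_0(x)=x$. Let
$O_s$ be the open set of starting points for which it exists up to time $s$. On
$O_s$ the map $\Xi_s$ is injective, and Liouville's formula gives
$m_s(\Xi_s)\det\nabla\Xi_s=1$. So $\Xi_s$ pushes $\Leb|_{O_s}$ to a measure
bounded by $m_s$. By (F1), every stationary field $G\ge0$ satisfies
\begin{equation}\label{eq:flow}
\E\big[\mathbf 1_{0\in O_s}\,G(\Xi_s(0))\big]\le\E[m_sG].
\end{equation}
Take $G=|\mathsf u_s|$ and integrate in $s$. The expected length of the trajectory
of $0$ is then at most $\E|v|<\infty$. An exploding trajectory has infinite length,
so $0\in O_1$ almost surely, and $O_1$ has full measure.

The image of $\Leb$ under $\Xi_1$ is bounded by $\eta*m$. Both have intensity $1$,
so they are equal. Finally, Jensen's inequality and \eqref{eq:flow} give
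\[
\E\,\Phi\big(2|\Xi_1(0)|\big)\le\int_0^1\E\big[m_s\Phi(2|\mathsf u_s|)\big]ds
\le\tfrac94\,\E\,\Phi(8|\eta*v|)\le\tfrac94\,\E\,\Phi(8|v|).
\]

\emph{Step 3. Conclusion.} There are obvious couplings of $\eta*m$ to $m$, and of
$f=\eta*\X$ to $\X$, with displacement at most $1$. Compose the Markov kernels along
the chain $\Leb\to\eta*m\to m\to f\to\X$. The last three moves have total length at
most $4R(x)+2\le6R(x)$, where $x$ is the position reached at the stage $m$. By
convexity and (F1),
\[
\E\,\Phi(|T|)\le\tfrac12\E\,\Phi\big(2|\Xi_1(0)|\big)+\tfrac12\E\big[m\,\Phi(12R)\big]
\le\tfrac94\,\E\,\Phi\big(12(|v|+R)\big).\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}
Assume that $S\in L^p$. Since $\min(1,|D_k|)\le2^{-k}S$, \eqref{eq:R} gives
$R\lesssim1+MS$. By (F2), $\|R\|_p\lesssim1+\|S\|_p$.

Let $\bar D_k:=\min(D_k,K)$, so that $|\bar D_k|\le K\min(1,|D_k|)$, and put
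\[
w^N:=\sum_{0\le k<N}2^k\,\kappa_{2^k}*\eta*(\bar D_k+\bar D_{k+1}).
\]
By (F3) and dominated convergence, $w^N$ converges in $L^p$ to a stationary field
$w$ with $\|w\|_p\lesssim\|S\|_p$. Almost surely, the convergence also holds in
$L^1_{\mathrm{loc}}(\R^d)$ along a subsequence. We also have the deterministic bound
$|w^N|\lesssim2^N$.

Consider the locally Lipschitz field $v^N(x):=\int_{R(x)}^{2^N}J_t(x)\,dt$. By the
chain rule and \eqref{eq:cont},
\begin{equation}\label{eq:divN}
\dv v^N=m-f_{2^N}.
\end{equation}
The kernel $\kappa_{2^k}*\eta$ is supported in $B_{2^{k+2}}$. So for $k\ge n(x)$,
Lemma~\ref{lem:good}(1) allows us to replace $D$ by $\bar D$ in \eqref{eq:block} at
the point $x$. For $N>n(x)$ we get
\[
v^N(x)-w^N(x)=\int_{R(x)}^{2^{n(x)+1}}J_t(x)\,dt-w^{n(x)+1}(x)=:z(x).
\]
The field $z$ does not depend on $N$, and $|z|\lesssim R$ by \eqref{eq:good}.
Moreover, Lemma~\ref{lem:good}(2) gives $|f_{2^N}(x)-1|\lesssim2^{-N}MS(x)$ for
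$N\ge n(x)$. As $R$ is locally bounded, we can pass to the limit in \eqref{eq:divN}
in the sense of distributions. The field $v:=w+z$ thus satisfies $\dv v=m-1$ and
$\|v\|_p\lesssim1+\|S\|_p$.

Proposition~\ref{prop:coupling} with $\Phi(t)=t^p$ gives
$\|T\|_p\lesssim1+\|S\|_p$. Neither $R$ nor $v$ depends on $p$. \qed

\section{$\WP_p$ implies $S\in L^p$}\label{sec:lower}
\subsection{Splitting the coupling by length}\label{sec:split}
Let $\Pi$ be a stationary coupling with $\E|T|^p<\infty$. Let $\Pi_0$ be its
restriction to $\{|y-x|\le1\}$ and, for $j\ge1$, let $\Pi_j$ be its restriction to
$\{2^{j-1}<|y-x|\le2^j\}$. The first marginal of $\Pi_j$ has a density
$g_j\in[0,1]$, and we call the second marginal $\X_j$. Both have the same intensity
$\lambda_j$, and
\begin{equation}\label{eq:lambda}
\sum_{j\ge0}2^{jp}\lambda_j\lesssim1+\E|T|^p .
\end{equation}
Let $u_j$ be the density of the first marginal of $(y-x)\,\Pi_j(dx,dy)$, and set
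$u:=\sum_ju_j$. Then $|u_j|\le2^jg_j$, and $\|u\|_p\le\|T\|_p$ by Jensen's
inequality. The distribution $e_j:=\X_j-g_j+\dv u_j$ is a Taylor remainder:
\begin{equation}\label{eq:taylor}
\langle e_j,\varphi\rangle=
\int\big[\varphi(y)-\varphi(x)-\nabla\varphi(x)\cdot(y-x)\big]\,d\Pi_j(x,y).
\end{equation}
Since $\X-1=-\dv u+\sum_je_j$, we have
\begin{equation}\label{eq:dec}
2^nD_n=-\gamma_{2^n}*u+\sum_{j\ge0}h_{n,j},\qquad
h_{n,j}:=2^n\chi_{2^n}*e_j=2^n\chi_{2^n}*(\X_j-g_j)+\gamma_{2^n}*u_j,
\end{equation}
where $\gamma*u$ includes the scalar product. The series converges in $L^1$ by the
next lemma.

\begin{lemma}\label{lem:h}
For all $n,j\ge0$ we have $\E|h_{n,j}|\lesssim2^j\lambda_j$. If $j\le n$, then also
\[
|h_{n,j}|\lesssim2^j\quad\text{a.s.},\qquad\E\,h_{n,j}^2\lesssim2^{j-n}\,4^j\lambda_j .
\]
\end{lemma}
\begin{proof}
The term $\gamma_{2^n}*u_j$ is bounded by $d\,2^j$ and has $L^1$ norm at most
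$d\,2^j\lambda_j$. If $j>n$, the other term has $L^1$ norm at most
$2^{n+1}\lambda_j$. If $j\le n$, a pair $(x,y)$ contributes to
$(\X_j-g_j)(B_{2^n})$ only when $x$ is within distance $2^j$ of $\partial B_{2^n}$.
So $2^n|\chi_{2^n}*(\X_j-g_j)|$ is at most $C2^j$ times the average of $g_j$ over
this shell. This proves the $L^1$ and $L^\infty$ bounds.

For the $L^2$ bound, rescale space by $2^{-j}$ and drop the index $j$. All
displacements are now at most $1$, and we must show that
\begin{equation}\label{eq:s3}
\E|\chi_s*e|^2\lesssim\lambda s^{-3}\qquad\text{for }s=2^{n-j}\ge1 .
\end{equation}
For $t\ge1$, \eqref{eq:taylor} gives $|\eta_t*e|\lesssim t^{-2}\chi_{2t}*g$. Since
$\E g^2\le\lambda$, we get $\E|\eta_t*e|^2\lesssim\lambda t^{-4}$.

For $t\le1$, we treat the three terms of $e$ separately. The second marginal gives
mass at most $|B_2|$ to $B_1$, so its convolution with $\eta_t$ is $O(t^{-d})$ and has
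mean $\lambda$. Next, $\E|\eta_t*g|^2\le\lambda$ and
$\E|\eta_t*\dv u|^2\lesssim\lambda t^{-2}$. As $d\ge2$, we get
$\E|\eta_t*e|^2\lesssim\lambda t^{-d}$.

Since $|\hat\eta|\ge\frac12$ near $0$, these two bounds and (F4) give
\[
\rho_e(B_\xi)\lesssim\lambda\xi^4\quad(\xi\le1),\qquad
\rho_e(B_\xi)\lesssim\lambda\xi^d\quad(\xi\ge1).
\]
Apply (F4) to $\eta_\varepsilon*\chi_s$ and let $\varepsilon\to0$. Using the decay of
$\hat\chi$ and $d+1\ge3$, we find
\[
\E|\chi_s*e|^2\lesssim\sum_{i\ge0}2^{-i(d+1)}\rho_e(B_{2^i/s})
\lesssim\lambda\sum_{2^i\le s}2^is^{-4}+\lambda\sum_{2^i>s}2^{-i}s^{-d}
\lesssim\lambda s^{-3}.\qedhere
\]
\end{proof}

\subsection{Summing over scales}
\begin{lemma}\label{lem:hed}
If $1\le q<p$ and $\ell_j\in[0,1]$, then
$\big(\sum_{j\ge0}2^j\ell_j\big)^p\le C(p,q)\sum_{j\ge0}2^{jp}\ell_j^q$.
\end{lemma}
\begin{proof}
Write the last sum as $A^p$. Then $\ell_j\le\min\big(1,(2^{-j}A)^{p/q}\big)$. Use the
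first bound when $2^j\le A$ and the second when $2^j>A$. Both geometric series are
$O(A)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\ell_n:=\min\big(1,2^{-n}\sum_{j>n}|h_{n,j}|\big)$. By \eqref{eq:dec},
\[
2^n\min(1,|D_n|)\le|\gamma_{2^n}*u|+2^n\ell_n+\sum_{j\le n}|h_{n,j}|,
\]
and therefore
\[
S\le\Big(\sum_n|\gamma_{2^n}*u|^2\Big)^{1/2}+\sum_n2^n\ell_n
+\sum_{i\ge0}\sum_{j\ge0}|h_{j+i,j}| .
\]
The first term has $L^p$ norm at most $C\|T\|_p$, by (F3).

For the second term, Lemma~\ref{lem:hed} with $q=1$ and Lemma~\ref{lem:h} give
\[
\E\Big(\sum_n2^n\ell_n\Big)^p\lesssim\sum_n2^{n(p-1)}\sum_{j>n}2^j\lambda_j
\lesssim\sum_j2^{jp}\lambda_j ,
\]
where we used $p>1$.

For the third term, fix $q=(1+\min(p,2))/2$ and $i\ge0$. Set
$\ell'_j:=|h_{j+i,j}|/(C2^j)$, with $C$ so large that $\ell'_j\le1$. By H\"older's
inequality and Lemma~\ref{lem:h},
\[
\E\,\ell_j'^{\,q}\le(\E\,\ell'_j)^{2-q}(\E\,\ell_j'^{\,2})^{q-1}
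\lesssim2^{-i(q-1)}\lambda_j .
\]
Lemma~\ref{lem:hed} then gives
$\E\big(\sum_j|h_{j+i,j}|\big)^p\lesssim2^{-i(q-1)}\sum_j2^{jp}\lambda_j$. The $p$-th
roots of these bounds are summable in $i$. With \eqref{eq:lambda}, we conclude that
$\|S\|_p\lesssim1+\|T\|_p$.
\end{proof}

\section{From the spectral measure to tail bounds: proof of Theorem \ref{thm:tail}}
\label{sec:tail}
We keep the notation of Section~\ref{sec:upper} and assume that $I(1)<\infty$.

\subsection{Splitting the electric field at scale $r$}
Let $\mathsf G(x):=x/(|\partial B_1||x|^d)$, so that $\dv\mathsf G=\delta_0$ and
$\hat{\mathsf G}(\omega)=\omega/(2\pi i|\omega|^2)$. Let $\psi$ be a real radial
Schwartz function with $\hat\psi=1$ on $B_{1/2}$ and $\hat\psi=0$ outside $B_1$. The
kernel $\vartheta:=\mathsf G-\mathsf G*\psi$ is odd, integrable and rapidly
decreasing at infinity. By homogeneity, $\mathsf G-\mathsf G*\psi_r=r\vartheta_r$.

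For $r\ge1$, let $L_r$ be the image of $\X-1$ under the multiplier
$\hat{\mathsf G}(\omega)\hat\psi(r\omega)$. Then $\E|L_r|^2\lesssim I(r)$. The field
\[
\El:=L_r+r\vartheta_r*\X
\]
is stationary and integrable, and $\dv\El=\X-1$. It does not depend on $r$, because
$L_1-L_r=(r\vartheta_r-\vartheta)*\X$. The field $\eta*\El$ is the image of $\X-1$
under $\hat\eta\hat{\mathsf G}$.

\begin{lemma}\label{lem:max}
For each $r\ge1$ there is a stationary field $\Gamma_r\ge0$ such that
\[
\E\,\Gamma_r^2\lesssim I(r),\qquad\sup_{s\ge r}\chi_s*|\El|\lesssim r+\Gamma_r .
\]
\end{lemma}
\begin{proof}
The function $\chi*|\vartheta|$ is bounded and rapidly decreasing. It is therefore
dominated by $\zeta:=C\,(\psi_2)^2*(1+|\cdot|)^{-d-1}$ for a suitable $C$. The
function $\zeta$ is integrable, and $\hat\zeta$ is supported in $B_1$. So
$H_r:=\zeta_r*\X-\int\zeta$ satisfies
\[
\E H_r^2\lesssim\rho(B_{1/r})\le r^{-2}I(r).
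\]
For $s\ge r$ we have $\chi_s\le2^d\chi_{2s}*\chi_r$. Since $\X$ is a positive measure,
\[
\chi_s*|\El|\le ML_r+2^dr\,\chi_{2s}*\zeta_r*\X\lesssim ML_r+r+r\,MH_r .
\]
Take $\Gamma_r:=ML_r+r\,MH_r$ and use (F2).
\end{proof}

\subsection{Conclusion}
\emph{Step 1. Bounding $R$.} Almost everywhere, $D_k=2^{-k}\gamma_{2^k}*\El$. Hence
$\chi_{20\cdot2^k}*|D_k|\lesssim2^{-k}\chi_{21\cdot2^k}*|\El|$. By
Lemma~\ref{lem:max}, any $k$ that appears in \eqref{eq:R} satisfies either $2^k\le r$
or $2^k\lesssim r+\Gamma_r$. Thus $R\lesssim r+\Gamma_r$, and in particular $R$ is
finite.

\emph{Step 2. The field $v$.} Let $V_t(x):=\E_Z\,(\eta*\El)(x-Y_t)$. It is $C^1$ in
$(t,x)$, and $\dv V_t=f_t-1$. We claim that $\partial_tV_t=-J_t$. Indeed, $J_t$ is the
image of $f-1$ under the multiplier $\E_Z[\dot Y_te^{-2\pi i\omega\cdot Y_t}]$. By
rotation invariance this vector is parallel to $\omega$, so it equals
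$-\hat{\mathsf G}(\omega)\,\partial_t\E_Z[e^{-2\pi i\omega\cdot Y_t}]$. This proves
the claim almost surely for fixed $(t,x)$, and then for all $(t,x)$ by continuity.
By the chain rule, $v(x):=V_{R(x)}(x)$ satisfies $\dv v=m-1$.

\emph{Step 3. Bounding $v$.} Let $t:=\max(r,R(x))$. By \eqref{eq:good},
$|v(x)-V_t(x)|\le\frac92r$. The kernel $\chi_{a(t)}*\chi_{b(t)}*\eta$ is at most
$C\chi_{5t}$, so $|V_t(x)|\lesssim r+\Gamma_r(x)$ by Lemma~\ref{lem:max}. Together with
Step~1, this shows that for each $r\ge1$,
\[
12(|v|+R)\le C_1(r+\Gamma_r)\qquad\text{almost surely.}
\]
In particular $v$ is integrable. The fields $v$ and $R$ do not depend on $r$.
Proposition~\ref{prop:coupling} with $\Phi(t)=(t-C_1r)_+^2$ gives
$\E(|T|-C_1r)_+^2\le3C_1^2\,\E\,\Gamma_r^2\lesssim I(r)$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
(1) For $p=2$, take $r=1$ in \eqref{eq:tail}. For $p>2$, use
\[
t^p\lesssim1+\int_1^\infty(t-Cr)_+^2\,r^{p-3}dr,\qquad
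\int_1^\infty I(r)\,r^{p-3}dr\le\frac1{p-2}\int_{|\omega|\le1}\frac{d\rho}{|\omega|^p}.
\]

(2) A dyadic decomposition gives $I(r)=O(r^{2-\beta})$. By Markov's inequality,
$\P(|T|>2Cr)\lesssim r^{-2}I(r)$.

(3) In this case $I(1/\varepsilon)=0$.

(4) Since $|\hat\chi|\ge\frac12$ near $0$, we have
$\rho(B_{c/r})\lesssim r^{-d}\sigma(r)$, and (2) applies with $\beta=d+\alpha$. For
$\alpha=1$ we average over the radius, as in Beck's work \cite{Beck}. The
asymptotics of Bessel functions give
\[
\frac1L\int_L^{2L}|\hat\chi(r\omega)|^2dr\ge c\,(L|\omega|)^{-d-1}
\qquad\text{for }L|\omega|\ge1 .
\]
So $\sigma(r)=O(1/r)$ implies that $\int_{|\omega|\ge1/L}|\omega|^{-d-1}d\rho$ is
bounded as $L\to\infty$. Since $\rho(\{0\})=0$, (1) applies with $p=d+1$.
\end{proof}

\section{From $\WP_2$ back to $\EU$: proof of Theorem \ref{thm:conv}}\label{sec:conv}
Let $d=2$. We use \cite[Thm.~4]{HL}: $\EU$ is equivalent to $\HU_\star$, and then
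$\Coul_1(\X)\lesssim1+\sum_n\sigma(2^n)$. In both items $\WP_2$ holds, so $\sigma\to0$
by \cite[Thm.~1]{DFHL}. It therefore suffices to study
$\sum_n\sigma(2^n)=\pi\sum_n4^n\,\E D_n^2$.

Since $D_n\ge-1$, we have
$D_n^2\le\min(1,D_n^2)+D_n^2\mathbf 1_{D_n>1}\le2D_n^2$. The first item thus follows
from Theorem~\ref{thm:main}.

For the second item, assume that the right-hand side of \eqref{eq:conv} is finite,
and use the notation of Section~\ref{sec:split}. Fix $n$. For $j>n$ let
$N_j:=\X_j(B_{2^n})$, and let $U_n:=\sum_{j>n}N_j$ be the mass which reaches
$B_{2^n}$ by a displacement longer than $2^n$. The remaining mass comes from
$B_{2^{n+1}}$, so $D_n\le3+U_n/|B_{2^n}|$. Distinguishing the cases $D_n\le6$ and
$D_n>6$, we get
\[
D_n^2\le36\min(1,D_n^2)+4\,U_n^2/|B_{2^n}|^2 .
\]
Now $N_j\le|B_{2^{j+1}}|$, $\E N_j=\pi4^n\lambda_j$ and $U_n\lesssim\bar N4^n$. Hence
\[
\E\,U_n^2\le2\sum_{j>n}\E\Big[N_j\sum_{n<i\le j}N_i\Big]
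\lesssim4^n\sum_{j>n}\lambda_j\min(4^j,\bar N4^n).
\]
Summing over $n$,
\[
\sum_n\sigma(2^n)\lesssim\|S\|_2^2+\sum_{j\ge1}\lambda_j\sum_{n<j}\min(4^j,\bar N4^n)
\lesssim\|S\|_2^2+\sum_{j\ge1}\lambda_j4^j\min(j,\,1+\log\bar N).
\]
By Theorem~\ref{thm:main} and the definition of $\lambda_j$, both terms are bounded by
the right-hand side of \eqref{eq:conv}. \qed

\section{Construction of examples}\label{sec:ex}
As in \cite{DFHL,HL}, we use mixtures of periodic configurations, each shifted
uniformly over a period. All components have intensity $1$, so variances and
spectral measures of a mixture are the averages of those of its components.

\subsection{The spectral bounds are optimal}\label{sec:slabs}
\subsubsection*{The building blocks}
For $N$ a power of two, let $\X^N$ consist of the points of
$\frac12\Z\times\Z^{d-1}$ whose first coordinate lies in $[0,N)+2N\Z$. Its spectral
measure is carried by $(\frac1{2N}\Z\times\Z^{d-1})\setminus\{0\}$. In $B_{1/2}$ it has
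atoms only at $\frac l{2N}e_1$ with $1\le|l|\le N$, and their masses are
\[
\Big|\frac1{2N}\sum_{k=0}^{2N-1}e^{-i\pi lk/2N}\Big|^2
\le\frac1{(2N\sin(\pi l/4N))^2}\le\frac1{l^2}.
\]
With probability at least $\frac14$, the origin is at distance at least $N/4$ from
all the points.

\subsubsection*{Proof of Theorem \ref{thm:sharp}(1)}
Let $\X$ be $\X^N$ with probability $\alpha_N$. For $r\ge2$ and $p\ge2$,
\[
\rho(B_{1/r})\lesssim\sum_{2N\ge r}\alpha_N,\qquad
\int_{|\omega|\le1/r}\frac{d\rho}{|\omega|^p}\lesssim\sum_{2N\ge r}\alpha_NN^p .
\]
A displacement from the origin is at least the distance to the nearest point. So
every coupling and every non-decreasing $\Phi\ge0$ satisfy
\[
\E\,\Phi(|T|)\ge\tfrac14\sum_N\alpha_N\Phi(N/4).
\]
Taking $\Phi(t)=(t-r/16)_+^2$ gives $\E(|T|-r/16)_+^2\ge c\,I(r)$. For (a), choose
$\alpha_N\propto N^{-\beta}$. For (b), choose $N_1<N_2<\dots$ with
$\Phi(N_i/4)\ge2^iN_i^p$, and take $\alpha_{N_i}\propto2^{-i}N_i^{-p}$ and all other
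weights zero. \qed

\medskip
These processes have bounded density, so
$\sigma(r)\lesssim r^d\int\min(1,(r|\omega|)^{-d-1})\,d\rho$ with $\rho$ translation
bounded. Example (a) therefore has $\sigma(r)=O(r^{d-\beta})$ when $\beta<d+1$.
Example (b) with $p=d+1$ has $\sigma(r)=O(1/r)$. Hence Corollary~\ref{cor}(4) is
optimal for $\alpha<1$, and so is the moment $d+1$ for $\alpha=1$.

\subsection{The logarithm is needed}
\subsubsection*{The building blocks}
Let $d=2$ and let $16\le Q\le N$ be powers of two. Cut $\Z^2$ into $N\times N$ blocks
and contract each block by the factor $Q$ towards its center. (The full collapse of a
block is the example of \cite[Sec.~5.1]{HL}.) The resulting process $\X^{N,Q}$ has a
coupling with $|T|\le2N$, and has at most $CQ^2$ points in any unit disk.

Let $2N/Q\le2^n\le N/4$. With probability $\pi4^{n-1}/N^2$, the origin is within
$2^{n-1}$ of the center of a block. In that case $B_{2^n}$ contains at least
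$N^2\ge2|B_{2^n}|$ points. Hence $\sigma(2^n)\ge N^2/16$, and
\[
\sum_n\sigma(2^n)\ge c\,N^2\log Q .
\]
This matches the bound of Section~\ref{sec:conv}.

\subsubsection*{Proof of Theorem \ref{thm:sharp}(2)}
Take $\X^{N_i,Q_i}$ with probability $\alpha_i$, and the shifted lattice with the
remaining probability. If $\sum_i\alpha_iN_i^2\log Q_i=\infty$, then $\HU_\star$ fails,
and so does $\EU$.

For the first claim, choose increasing $N_i=Q_i$ with
$\Phi(2N_i)\le2^{-i}N_i^2\log N_i$, and $\alpha_i=(N_i^2\log N_i)^{-1}$. For the
second, choose $Q_i=2^{i+3}$, then $N_i\ge Q_i$ with $N_i^2\ge\Phi(CQ_i^2)$, and
$\alpha_i=(iN_i)^{-2}$. \qed

\begin{remark}[The endpoints]\label{rem:end}
The lower bound in \eqref{eq:main} fails for $p=1$ and $p=\infty$. In both examples
we modify $\Leb$ periodically.

For $p=1$, use the period $NL$ with $L=N^d$. In each cell, translate the mass of $B_L$
by $4Le_1$. Then $\Ww_1\lesssim LN^{-d}=1$. For $CL\le2^n\le NL/10$, take $x$ in a
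fixed narrow cone around $e_1$ with $2^n+L<|x|<2^n+2L$. The ball $B(x,2^n)$ contains
the translated ball and misses $B_L$, so $D_n(x)=(L/2^n)^d$. These sets of $x$ are
disjoint and have volume of order $2^{n(d-1)}L$. Hence $\|S\|_1\ge c\log N$.

For $p=\infty$, use the period $2^{N+3}$. For $3\le n\le N$, move the mass of
$\{2^n+1<|x|\le2^n+2\}$ radially inwards by $3$. Then $\Ww_\infty\le3$. On $B_1$ we
have $2^nD_n\ge c$ for each such $n$, so $\|S\|_\infty\ge c\sqrt{N-2}$.
\end{remark}

\end{document}
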